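\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wwe}{wwe}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\mw}{\mathring{w}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\qbinom}[2]{\begin{bmatrix}{#1}\\{#2}\end{bmatrix}_q}

\title[Weights that respect duality]{Weights with Maximal Symmetry\\ that Respect Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

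\begin{abstract}
This paper gives a short proof of Wood's theorems on failures of the MacWilliams identities over finite chain rings and matrix rings over finite fields.  The proof needs no monotonicity or nondegeneracy hypothesis, and it determines all the weights with maximal symmetry on these rings that respect duality.
\end{abstract}

\maketitle

\section{Introduction}

By the MacWilliams identities, the Hamming weight enumerator of a linear code determines that of its dual code, over a finite field \cite{MacW} and more generally over a finite Frobenius ring \cite{W99}.

Let $w$ be any weight on a finite ring $R$, with $w(0)=0$ and positive integer values elsewhere, extended additively to $R^n$.  A left linear code $C \subseteq R^n$ has \emph{$w$-weight enumerator}
\[ \wwe_C = \sum_{c \in C} t^{w(c)} . \]
Following Wood \cite{W24}, say that $w$ \emph{respects duality} if $\wwe_C = \wwe_D$ implies $\wwe_{C^\perp} = \wwe_{D^\perp}$ for all left linear codes $C, D$ of the same length.  Without this property there can be no MacWilliams identities for $w$.  Which weights have it?

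The Lee weight on $\Z/4\Z$ does \cite{HKCSS}.  The Lee weight on $\Z/m\Z$, $m \geq 5$, does not \cite{AW}, nor does the homogeneous weight for composite $m \geq 6$ \cite{W23}, nor do many weights on finite fields \cite{W26}.  In \cite{W24}, Wood treats weights with \emph{maximal symmetry}, meaning that $w(uru')=w(r)$ for all units $u,u'$.  Over finite chain rings, he settles the weakly monotone weights and several other classes \cite[\S\S 9--10]{W24}; a complete answer for these rings was announced in the abstract \cite{Wabs}.  Over $M_{k \times k}(\F_q)$, he settles a large class of nondegenerate weights, the homogeneous weight, the case $k=2$, and most of the case $k=3$ \cite[\S\S 19, 22]{W24}.

We prove the following, as Theorems~\ref{thm:chain} and~\ref{thm:matrix}.  \emph{A weight with maximal symmetry on a finite chain ring or on $M_{k \times k}(\F_q)$ respects duality if and only if it is a multiple of the Hamming weight, or it is a multiple of the homogeneous weight and the ring is a chain ring of order $4$ or $M_{2 \times 2}(\F_2)$.}  This contains the results of \cite{W24} just listed and decides the cases left open there.  Wood's theorem on nondegenerate weights also names a coefficient at which the dual enumerators differ, and Theorem~\ref{thm:singletons} recovers that statement.

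The simplification comes from repeating codes.  If $C$ and $D$ have the same enumerator, then so do their $N$-fold repetitions.  Suppose $w$ respects duality.  Letting $N$ vary shows that $C$ and $D$ also have the same moments for a second weight $v$, the logarithm of the Fourier transform of $t^w$.  One explicit family of pairs $C,D$ for each type of ring then forces the values of $v$ to be proportional to one another.  Comparing two coefficients of $v$ gives a severe restriction: a nonzero element of nonminimal weight is a sum of two elements of minimal weight in at most two ways.  For example, over $\Z/8\Z$ the four units turn out to have minimal weight.  Every nonunit is a sum of two units in four ways, so $w$ must be a multiple of the Hamming weight.  The classification uses no inversion of a weight matrix and no case analysis on the ordering of the values of $w$.

Several ingredients are Wood's.  The codes in Section~\ref{sec:chain} are essentially those of \cite[\S 8]{W24}.  The alternating sums in Section~\ref{sec:mult} come from \cite{W08} and \cite[\S 13]{W24}.  The idea of exchanging the weights of two sets of codewords is from \cite[\S 16]{W24}, and Section~\ref{sec:singletons} is a shortened form of the argument of \cite[\S\S 16, 18]{W24}.  Relating moments of a code to its dual goes back to Pless \cite{Pless}.  What is added here is the two lemmas of Section~\ref{sec:log} and the pair of codes in Section~\ref{sec:construction}.  No result of \cite{W24} is assumed.

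The first part of the paper applies to both types of ring.  The second part treats chain rings, and the third treats matrix rings.

\part{Generalities}

\section{Preliminaries}

Throughout, $k \geq 1$, and $R$ is a ring of one of the following two types, with group of units $\U$.
\begin{itemize}
\item $R$ is a finite chain ring with maximal ideal $(\theta)$, residue field $R/(\theta)=\F_q$, and $\theta^{k-1} \neq 0 = \theta^k$.  Its one-sided ideals are the $(\theta^i) = R\theta^i = \theta^i R$, of size $q^{k-i}$, and $\U\theta^i = \theta^i\U = (\theta^i)-(\theta^{i+1})$ for $i<k$; see \cite{CD}.  Define the \emph{rank} of the elements of $\U\theta^i$ to be $k-i$, for $0 \leq i \leq k$.
\item $R = M_{k \times k}(\F_q)$, with the usual rank.
\end{itemize}
In both cases the sets $\U r \U$ are the classes of elements of equal rank.  If a function $h$ on $R$ depends only on rank, write $h_j$ for its value in rank $j$, and set $h(y) = \sum_i h(y_i)$ for $y \in R^n$.  (For chain rings this reverses the indexing of \cite{W24}.)

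Fix a weight $w$ with maximal symmetry.  Thus $w_0=0$, and $w_1, \ldots, w_k$ are positive integers.  Set
\[ \mw = \min\{w_1, \ldots, w_k\}, \qquad S = \{ s \in R : w(s) = \mw \} . \]
Then $w$ is a multiple of the Hamming weight exactly when $S = R-\{0\}$.  Call $w$ \emph{exceptional} if $k=q=2$ and $w_1 = 2w_2$.  The exceptional weights are the multiples of the homogeneous weight on $M_{2 \times 2}(\F_2)$ and on the chain rings of order $4$ that are not fields.

A \emph{code} is a left submodule $C \subseteq R^n$.  Its dual is
\[ C^\perp = \{ y \in R^n : c \cdot y = 0 \text{ for all $c \in C$} \}, \qquad c \cdot y = \textstyle\sum_i c_i y_i . \]

Fix a character $\chi$ of the additive group of $R$ that is nontrivial on every nonzero one-sided ideal.  For a chain ring, take any character that is nontrivial on $(\theta^{k-1})$.  For a matrix ring, take $\chi(r) = \psi(\tr r)$, with $\psi$ a nontrivial additive character of $\F_q$.  The characters $r \mapsto \chi(rs)$, $s \in R$, are then distinct, hence linearly independent.

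\section{The Fourier transform and a positive result}

The material in this section is known; cf.\ \cite{W99, HKCSS, W24}.  Define
\[ F(r) = \sum_{s \in R} \chi(rs)\, t^{w(s)} \in 1 + t\,\C[t], \qquad r \in R . \]
For $u \in \U$, the substitution $s \mapsto u^{-1}s$ gives $F(ru)=F(r)$.  Also $F(ur)=F(r)$: use $\U r = r\U$ in a chain ring, and $\chi(urs)=\chi(rsu)$ in a matrix ring.  So $F$ depends only on rank.

\begin{lem} \label{lem:poisson}
For any code $C \subseteq R^n$,
\[ \wwe_{C^\perp} = \frac{1}{\size{C}} \sum_{c \in C} \prod_{i=1}^n F(c_i) . \]
\end{lem}

\begin{proof}
For $y \in R^n$, the homomorphism $c \mapsto c \cdot y$ maps $C$ onto a left ideal.  Hence $\sum_{c \in C} \chi(c \cdot y)$ equals $\size{C}$ if $y \in C^\perp$ and $0$ otherwise.  Multiply by $t^{w(y)}$ and sum over $y$.
\end{proof}

\begin{prop} \label{prop:positive}
Multiples of the Hamming weight and exceptional weights respect duality.
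\end{prop}

\begin{proof}
Put $z = t^{\mw}$.  For a multiple of the Hamming weight, $F(0) = 1+\beta z$ with $\beta = \size{R}-1$, and $F(r)=1-z$ for $r \neq 0$.  For an exceptional weight, direct summation gives
\[ \begin{array}{c|ccc}
 & F_0 & F_2 & F_1 \\ \hline
\text{chain ring} & 1+2z+z^2 & 1-z^2 & 1-2z+z^2 \\
M_{2 \times 2}(\F_2) & 1+6z+9z^2 & 1+2z-3z^2 & 1-2z+z^2
\end{array} \]
and we set $\beta=1$ and $\beta=3$, respectively.  In every case $F(r) = F(0)\, g^{w(r)/\mw}$, where $g = (1-z)/(1+\beta z)$.  Lemma~\ref{lem:poisson} becomes the MacWilliams identity
\[ \wwe_{C^\perp} = \frac{F(0)^n}{\size{C}} \sum_{c \in C} g^{w(c)/\mw} , \]
whose right side is determined by $n$ and $\wwe_C$.
\end{proof}

\section{The logarithm of the Fourier transform} \label{sec:log}

Because $F(r)$ has constant term $1$, there is a formal power series
\[ v(r) = \log F(r) - \log F(0) \in t\,\C[[t]] . \]
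Like $w$, the function $v$ depends only on rank and vanishes at $0$.

\begin{lem} \label{lem:moments}
Suppose $w$ respects duality.  If codes $C, D \subseteq R^n$ satisfy $\wwe_C = \wwe_D$, then
\[ \sum_{c \in C} v(c) = \sum_{d \in D} v(d) \quad \text{and} \quad \sum_{c \in C} v(c)^2 = \sum_{d \in D} v(d)^2 . \]
\end{lem}

\begin{proof}
The $N$-fold repetition $\{(c, \ldots, c) : c \in C\} \subseteq R^{nN}$ has enumerator $\wwe_C(t^N)$.  By Lemma~\ref{lem:poisson}, its dual has enumerator
\[ \frac{F(0)^{nN}}{\size{C}} \sum_{c \in C} \exp(N v(c)) . \]
The same holds for $D$, and $\size{C} = \size{D}$.  Since $w$ respects duality,
\[ \sum_{c \in C} \exp(N v(c)) = \sum_{d \in D} \exp(N v(d)), \qquad N = 1, 2, \ldots . \]
The coefficient of each power of $t$ is a polynomial in $N$, so this is an identity in the indeterminate $N$.  Compare coefficients of $N$ and $N^2$.
\end{proof}

For $r \in R$, let $\rho(r)$ be the number of pairs $(s,s') \in S \times S$ with $s+s'=r$.  The coefficients of $t^{\mw}$ and $t^{2\mw}$ in $v(r)$ are, respectively,
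\begin{align}
v'(r) &= \sum_{s \in S} (\chi(rs)-1) , \label{eq:first} \\
v''(r) &= \sum_{w(s) = 2\mw} (\chi(rs)-1) - \frac12 \sum_{s \neq 0} \rho(s) (\chi(rs)-1) . \label{eq:second}
\end{align}
This follows from $\log(1+x) = x - x^2/2 + \cdots$, because $F(r)-1$ is divisible by $t^{\mw}$.  The functions $r \mapsto \chi(rs)-1$, $s \neq 0$, are linearly independent; in particular, $v'$ is not identically zero.

\begin{lem} \label{lem:two}
Suppose $v_j \in \Q v_1$ for all $j$, and let $r \notin S \cup \{0\}$.  Then $\rho(r)=2$ if $w(r) = 2\mw$, and $\rho(r)=0$ otherwise.
\end{lem}

\begin{proof}
By hypothesis, $v'$ and $v''$ are constant multiples of one and the same function on $R$.  As $v' \neq 0$, the function $v''$ is a constant multiple of $v'$.  So the terms of \eqref{eq:second} indexed by any $s \notin S \cup \{0\}$ must cancel.
\end{proof}

\part{Finite Chain Rings}

\section{Two codes and the main result for chain rings} \label{sec:chain}

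In this section $R$ is a chain ring.  Fix $j$ with $2 \leq j \leq k$, and set $N = w_1(q^j - q^{j-1})$.  We define two codes of size $q^j$.

Let $C_j$ be the $N$-fold repetition of the code spanned by the vector $(\theta^{k-1}, \theta^{k-2}, \ldots, \theta^{k-j})$.  For $1 \leq \ell \leq j$, multiplying this vector by the elements of $\U\theta^{j-\ell}$ gives $q^\ell - q^{\ell-1}$ distinct vectors.  Each has one nonzero entry of each rank $1, \ldots, \ell$.

To define $D_j$, encode $x \in \F_q^j$ by listing the values
\[ \la(0, \ldots, 0, x_i, \ldots, x_j), \]
each repeated $w_i$ times, for $1 \leq i \leq j$ and all linear functionals $\la$ on $\F_q^j$.  Identify $\F_q = R/(\theta)$ with the left module $(\theta^{k-1})$ by $a \mapsto a\theta^{k-1}$.  The result is a code $D_j$ over $R$, all of whose entries have rank at most $1$.  There are $q^\ell - q^{\ell-1}$ vectors $x$ whose last nonzero entry is $x_\ell$.  Each gives a codeword with $(q^j - q^{j-1})(w_1 + \cdots + w_\ell)$ nonzero entries.

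Append zero coordinates to make the two lengths equal.  Then
\begin{equation} \label{eq:chainwwe}
\wwe_{C_j} = 1 + \sum_{\ell=1}^j (q^\ell - q^{\ell-1})\, t^{N(w_1 + \cdots + w_\ell)} = \wwe_{D_j} .
\end{equation}

\begin{thm} \label{thm:chain}
A weight $w$ with maximal symmetry on a finite chain ring respects duality if and only if it is a multiple of the Hamming weight or is exceptional.
\end{thm}

\begin{proof}
Proposition~\ref{prop:positive} gives one direction.  Suppose $w$ respects duality, and set $h = v - (v_1/w_1)w$, so that $h_0=h_1=0$.  If $h_1 = \cdots = h_{j-1} = 0$, then \eqref{eq:chainwwe} and Lemma~\ref{lem:moments} give
\[ N(q^j - q^{j-1})\, h_j = \sum_{c \in C_j} h(c) = \sum_{d \in D_j} h(d) = 0 . \]
By induction, $v = (v_1/w_1)w$.  Thus Lemma~\ref{lem:two} applies.  Moreover, $v'$ is a nonzero multiple of $w$, so $v'(\theta^{k-1}) \neq 0$.  By \eqref{eq:first}, some $s \in S$ has $\theta^{k-1}s \neq 0$.  This $s$ is a unit, and therefore $\U \subseteq S$.

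If $w$ is not a multiple of the Hamming weight, then $k \geq 2$, and there is a nonunit $r \notin S \cup \{0\}$.  For every unit $u$, the element $r-u$ is a unit, so $\rho(r) \geq \size{\U} = q^{k-1}(q-1)$.  Lemma~\ref{lem:two} forces $k=q=2$ and $w(r) = 2\mw$.  That is, $w$ is exceptional.
\end{proof}

\part{Matrix Rings over Finite Fields}

\section{Multiplicity functions} \label{sec:mult}

From now on $R = M_{k \times k}(\F_q)$.  Let $M = M_{k \times m}(\F_q)$, a left $R$-module whose elements act on the space $\F_q^m$ of column vectors.  For each subspace $Y \subseteq \F_q^m$ of dimension at most $k$, choose an $m \times k$ matrix $\la_Y$ with column space $Y$.  Then $x \mapsto x\la_Y$ is a homomorphism $M \to R$, and $\rk(x\la_Y) = \dim xY$.

A \emph{multiplicity function} is an integer combination $\eta = \sum_Y \eta(Y)[Y]$ of these subspaces.  For a function $h$ of rank, set
\[ h^\eta(x) = \sum_Y \eta(Y)\, h_{\dim xY}, \qquad x \in M . \]
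Call $\eta$ \emph{positive} if every $\eta(Y)$ is positive.  In that case, encode $x \in M$ by listing each $x\la_Y$ exactly $\eta(Y)$ times.  The encoding is injective, and its image is a code $C_\eta$ of length $\sum_Y \eta(Y)$.  The value of $h$ on the codeword of $x$ is $h^\eta(x)$.

We use two kinds of multiplicity function.  The first is $\tau = \sum_Y [Y]$.  By symmetry under $\GL(m,\F_q)$, the value $h^\tau(x)$ depends only on $\rk x$.

For the second, let $\mu(Z) = (-1)^{\ell} q^{\binom{\ell}{2}}$ for a subspace $Z$ of dimension $\ell$.  This is the M\"obius function of the lattice of subspaces \cite[\S 3.10]{Stanley}:
\begin{equation} \label{eq:moebius}
\sum_{Z \subseteq Y} \mu(Z) = \begin{cases} 1, & Y = 0, \\ 0, & Y \neq 0. \end{cases}
\end{equation}
For $\dim Y = j \leq k$, define $\sigma_Y = \sum_{Z \subseteq Y} \mu(Z)[Z]$ and
\[ c_j(h) = \sum_{Z \subseteq Y} \mu(Z)\, h_{\dim Z} = \sum_{\ell=0}^j (-1)^\ell q^{\binom{\ell}{2}} \qbinom{j}{\ell} h_\ell . \]
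When $Y \neq 0$, the coefficients of $\sigma_Y$ sum to zero, so adding $\sigma_Y$ does not change the length of a code.  Let $\phi_Y(x)=1$ if $Y \cap \ker x = 0$, and $\phi_Y(x)=0$ otherwise.  The next lemma is a case of Weisner's theorem \cite[\S 3.9]{Stanley}; we include the proof.

\begin{lem} \label{lem:sigma}
If $\dim Y = j$, then $h^{\sigma_Y} = c_j(h)\, \phi_Y$.
\end{lem}

\begin{proof}
If $Y \cap \ker x = 0$, then $\dim xZ = \dim Z$ for all $Z \subseteq Y$, and the value at $x$ is $c_j(h)$.  Otherwise, $Y \cap x^{-1}B \neq 0$ for every subspace $B \subseteq \F_q^k$.  By \eqref{eq:moebius}, the sum of $\mu(Z)$ over those $Z \subseteq Y$ with $xZ \subseteq B$ vanishes.  By induction on $\dim B$, so does the sum over those with $xZ = B$.  Hence $h^{\sigma_Y}(x)=0$.
\end{proof}

\section{Two codes and the main result for matrix rings} \label{sec:construction}

For $2 \leq j \leq k$, define
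\[ b_j(h) = w_1 (h_j - h_{j-1}) - (w_j - w_{j-1})\, h_1 , \]
and note that $b_j(w)=0$.

\begin{prop} \label{prop:pair}
For $2 \leq j \leq k$, there are codes $C, D$ of the same length and an integer $p>0$ such that $\wwe_C = \wwe_D$ and
\[ \sum_{c \in C} v(c)^2 - \sum_{d \in D} v(d)^2 = 2p\, b_j(v)\, c_j(v) . \]
\end{prop}

\begin{proof}
Take $m=j+1$ and distinct hyperplanes $Y, Y' \subset \F_q^{j+1}$.  Set
\[ \eta = N\tau + w_1 [Y] - (w_j - w_{j-1}) \sum_{L \subseteq Y,\ \dim L = 1} [L] , \]
with $N$ so large that $\eta + \sigma_Y$ and $\eta + \sigma_{Y'}$ are positive.  The codes $C = C_{\eta + \sigma_Y}$ and $D = C_{\eta + \sigma_{Y'}}$ have the same length.

Let $h$ be $w$ or $v$.  If $\rk x = j$, then $\ker x$ is a line.  The space $xY$ has dimension $j-1$ or $j$ according as $\ker x$ lies in $Y$ or not, and a line $L$ has $xL=0$ only for $L = \ker x$.  So there is a constant $\gamma = \gamma(h)$ such that, for all $x$ of rank $j$,
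\[ h^\eta(x) = \begin{cases} \gamma, & \ker x \not\subseteq Y, \\ \gamma - b_j(h), & \ker x \subseteq Y. \end{cases} \]

Let $P$ be the set of $x$ of rank $j$ whose kernel lies in $Y'$ but not in $Y$.  Define $P'$ by interchanging $Y$ and $Y'$.  These sets are nonempty, and by symmetry they have the same size $p$.  The functions $\phi_Y$ and $\phi_{Y'}$ agree outside $P \cup P'$, since a kernel of dimension at least $2$ meets both hyperplanes nontrivially.  By Lemma~\ref{lem:sigma}, the two codewords of $x$ have the same value of $h$ when $x \notin P \cup P'$.  The remaining values are
\[ \begin{array}{c|cc}
 & x \in P & x \in P' \\ \hline
C & \gamma + c_j(h) & \gamma - b_j(h) \\
D & \gamma & \gamma - b_j(h) + c_j(h)
\end{array} \]
For $h=w$ we have $b_j(w)=0$, so the two rows agree up to order, and $\wwe_C = \wwe_D$.  For $h=v$, the sum of squares of the first row exceeds that of the second by $2 b_j(v) c_j(v)$.
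\end{proof}

\begin{thm} \label{thm:matrix}
A weight $w$ with maximal symmetry on $M_{k \times k}(\F_q)$ respects duality if and only if it is a multiple of the Hamming weight or is exceptional.
\end{thm}

\begin{proof}
Proposition~\ref{prop:positive} gives one direction.  Suppose $w$ respects duality.  By Lemma~\ref{lem:moments} and Proposition~\ref{prop:pair}, $b_j(v) c_j(v) = 0$ for $2 \leq j \leq k$.  As $\C[[t]]$ is an integral domain, one of the factors vanishes.  Each factor is an integer combination of $v_1, \ldots, v_j$ in which $v_j$ has nonzero coefficient.  By induction, $v_j \in \Q v_1$ for all $j$, so Lemma~\ref{lem:two} applies.

Suppose $w$ is not a multiple of the Hamming weight.  Let $i \geq 1$ be least with $w_i \neq \mw$, and let $r = \diag(I_i, 0)$.  Then $\rho(r) \leq 2$.  Write $E_{ab}$ for the matrix units.

If $i \geq 2$, then $S$ contains the matrices of ranks $1$ and $i-1$.  For $s = E_{11}$, $E_{22}$, and $E_{11}+E_{12}$, we have $\rk s = 1$ and $\rk(r-s) = i-1$.  This gives $\rho(r) \geq 3$, a contradiction.

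So $i=1$ and $r = E_{11}$, and $S$ contains the matrices of some rank $\ell \geq 2$.  For each of the $q(q-1)^2$ matrices
\[ s = \diag\left( \begin{bmatrix} a & b \\ c & 0 \end{bmatrix}, I_{\ell-2}, 0 \right), \qquad a,b,c \in \F_q, \quad bc \neq 0, \]
both $s$ and $r-s$ have rank $\ell$.  If $k \geq 3$, interchanging the second and third rows and columns fixes $r$ and gives as many new such matrices.  Lemma~\ref{lem:two} therefore forces $k=q=2$ and $w_1 = 2\mw = 2w_2$.
\end{proof}

\section{Singleton dual codewords} \label{sec:singletons}

The classification is now complete.  It remains to recover the more precise conclusion of \cite[Theorem~19.1]{W24}.  As there, call $w$ \emph{nondegenerate} if $c_j(w) \neq 0$ for $j=1, \ldots, k$, and let $A_d(C)$ be the number of words of weight $d$ in $C$.

\begin{thm} \label{thm:singletons}
Let $w$ be a nondegenerate weight on $M_{k \times k}(\F_q)$.  Suppose $d$ is a value of $w$ with $\mw \leq d < 2\mw$ and $d \neq w_k$.  Then there are codes $C, D$ of the same length with $\wwe_C = \wwe_D$ and $A_d(C^\perp) \neq A_d(D^\perp)$.
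\end{thm}

\begin{proof}
We first show that the $\phi_Y$ form a basis of the rational-valued functions on $M$ that are constant on left $\U$-orbits.  These orbits correspond to row spaces, so they are as numerous as the $Y$.  By \eqref{eq:moebius},
\[ \phi_Y(x) = \sum_{Z \subseteq Y \cap \ker x} \mu(Z) = \frac{1}{\size{R}} \sum_{Z \subseteq Y} \mu(Z) \sum_{r \in R} \chi(x \la_Z r) . \]
Of the distinct characters $x \mapsto \chi(x\la)$ of $M$, this expansion involves only those for which the column space of $\la$ lies in $Y$, and it does involve $\la = \la_Y$.  Hence the $\phi_Y$ are linearly independent.

Let $\ell<k$ be the largest index with $w_\ell = d$.  An orbit of rank $i$ has size $\prod_{a=0}^{i-1} (q^k - q^a)$.  Let $P$ be one orbit of rank $\ell+1$, and let $P'$ be a union of $q^k - q^\ell$ orbits of rank $\ell$, so that $\size{P} = \size{P'}$.  Taking $m$ large, we may arrange that the matrices in $P$ have first column zero and second column nonzero, while the reverse holds in $P'$.  Let $\alpha, \alpha'$ be the values of $w^\tau$ on $P, P'$, and let $L_1, L_2$ be the first two coordinate axes.  Then
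\[ \eta = w_1 \tau + \alpha [L_1] + \alpha' [L_2] \]
is positive, and $w^\eta = w_1(\alpha + \alpha')$ on all of $P \cup P'$.

Expand the difference of indicator functions $1_P - 1_{P'}$ in the basis $\phi_Y$.  Evaluation at $x=0$ shows that the term $Y=0$ is absent.  By Lemma~\ref{lem:sigma} and nondegeneracy, there are an integer combination $\sigma = \sum_{Y \neq 0} a_Y \sigma_Y$ and an integer $e>0$ with
\begin{equation} \label{eq:swap}
w^\sigma = \sum_{Y \neq 0} a_Y\, c_{\dim Y}(w)\, \phi_Y = e(1_P - 1_{P'}) .
\end{equation}
For large $N$, the codes $C = C_{N\eta + \sigma}$ and $D = C_{N\eta - \sigma}$ have the same length.  Their weights are exchanged on $P$ and $P'$ and agree elsewhere, so $\wwe_C = \wwe_D$.

Set $B_j = \sum_{\dim Y = j} a_Y$.  The sum of $\phi_Y$ over the matrices of rank $i$ depends only on $i$ and $j=\dim Y$; it is zero for $j>i$ and positive for $j=i$.  Summing \eqref{eq:swap} over the matrices of rank $1, 2, \ldots, \ell$ in turn gives $B_1 = \cdots = B_{\ell-1} = 0$ and $B_\ell \neq 0$.

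Since $d<2\mw$, a dual codeword of weight $d$ has a single nonzero entry $s$, located at a coordinate $\la_Z$ with $\la_Z s = 0$.  Let $g_i$ be the number of matrices $s$ of weight $d$ that annihilate a given $i$-dimensional space of row vectors; by maximal symmetry, it does not depend on the space.  Each coordinate $\la_Z$ contributes $g_{\dim Z}$ dual codewords of weight $d$, so
\[ A_d(C^\perp) - A_d(D^\perp) = 2 \sum_{j=1}^k B_j\, c_j(g) . \]
Apply \eqref{eq:moebius} to the subspaces of the span of the first $j$ standard row vectors.  It shows that $c_j(g)$ counts the matrices of weight $d$ whose first $j$ rows are linearly independent.  This number is zero for $j>\ell$ and positive for $j=\ell$.  The difference is therefore $2 B_\ell\, c_\ell(g) \neq 0$.
\end{proof}

\end{document}
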